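# Rigorous moment bounds that separate the BTW and Manna sandpile models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bak-Tang-Wiesenfeld (BTW) model and the Abelian Manna model have different scaling exponents in dimensions $D=2$ and $D=3$. The observable is the number of topplings of a site, accumulated over successive avalanches. Let both models be driven at the boundary, and let the mean of this number grow with the system size as $L^a$, where $0<a<(4-D)/3$. Then the exponent of its $q$th central moment is at most $aq/2$ for the BTW model and at least $aq-D$ for the Manna model. The Manna bound holds for every critical height $E_c\ge2$, and also for uniform driving. No scaling assumption is used.

## I. Introduction

Whether the deterministic BTW sandpile [1] and the stochastic Manna sandpile [2] share a universality class has mainly been studied by simulation. Ben-Hur and Biham found different exponents [3], whereas Chessa *et al.* found equal ones [4]. Lübeck's moment analysis in two and three dimensions supported two distinct classes [5]. This view is now widely accepted, but to our knowledge no exponent has been proved to differ between the models in these dimensions. Here we give such a proof. We apply the moment analysis to the accumulated toppling numbers and show that, under boundary driving, the large-$q$ slopes of the moment exponents differ by at least a factor of two. The main step is a new fluctuation inequality for the Manna model.

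## II. Models and methods

Both models are defined on $V=\{1,\dots,L\}^D$ with $D\in\{2,3\}$. A site holding at least $k=E_c$ grains is unstable, and it topples by losing exactly $k$ grains. In the BTW model $k=2D$ and each neighbor receives one grain. In the Manna model $k\ge2$ is arbitrary and each grain chooses a neighbor independently and uniformly. This is the Abelian form of the model [6]; the form simulated in [5] empties the toppling site. Grains that leave $V$ are lost.

If the outcomes of the successive topplings at each site are drawn in advance, the final state and the toppling numbers $u(x)$ do not depend on the toppling order. Moreover, $u$ is nondecreasing in the initial configuration. This Abelian property holds on any finite set of sites [6–8]. The relaxation is a finite absorbing Markov chain, so all moments of $u$ are finite.

Let $P$ be the transition matrix of the simple random walk killed outside $V$, and let $G=(1-P)^{-1}$. If a configuration $\omega$ relaxes to $\eta'$, counting grains gives

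$$k\,u=G(\omega-\eta'+\varepsilon).\tag{1}$$

Here $\varepsilon(x)$ is the number of grains received by $x$ minus $k(Pu)(x)$. It vanishes in the BTW model. In the Manna model it is the final value of a martingale with increments bounded by $k$, so

$$\langle\varepsilon(x)\rangle=0,\qquad \langle\varepsilon(x)^2\rangle\le k^2\sum_z\langle u(z)\rangle .\tag{2}$$

The stationary law $\pi$ is invariant under adding a grain at any fixed site and relaxing. For the BTW model, $\pi$ is uniform on the recurrent states [7]. For the Manna model the invariance is also known [6,9], and we recall the reason. The stochastic matrices $A_x$ describing an addition at $x$ commute. Their average has a unique stationary law $\pi$, because the state with all heights $k-1$ is accessible from every stable state. Since $\pi A_x$ is stationary too, $\pi A_x=\pi$.

We start from $\pi$ and add $n$ grains at independent positions. *Uniform driving* chooses a uniform site of $V$. *Boundary driving* chooses uniformly one of the $2DL^{D-1}$ bonds leaving $V$ and adds the grain at its inner end.

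Further simulations have found multiscaling in the two-dimensional BTW model [10] and simple scaling in the Manna model [11]. Stochastic sandpiles have also been mapped to elastic interfaces in random media, with the accumulated toppling number as the interface height [12]. For such interfaces a Harris-type argument [13] predicts that the roughness exponent is at least $(4-D)/3$ [14]. That heuristic prediction motivates our result. The usual proofs of Harris-type bounds need a disorder parameter that acts monotonically, and the Manna rules have none. We use local modifications instead, in the spirit of Aizenman and Grimmett [15].

Rigorous work has treated the two models separately. Spanning trees give information on BTW avalanches, including recent results in two and three dimensions [16]. For the Manna model, the critical density is known to be below one when $k=2$ [17]. There are also results on exact sampling [9] and on mixing in one dimension [18]. Heavy avalanche tails are known for the related one-dimensional activated random walk [19]. None of these results separates the exponents of the two models for $D=2$ or $3$.

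We now define the moments. Let $\Lambda$ be the set of sites with all coordinates in $[L/4,3L/4]$, and $\Lambda'$ the set with all coordinates in $[3L/8,5L/8]$. The mean exit time of a random walk equals its mean square displacement at exit. Hence

$$\sum_{z\in V}G(x,z)\le DL^2\quad(x\in V),\qquad \sum_{z\in\Lambda}G(x,z)\ge \frac{L^2}{64}\quad(x\in\Lambda'),\tag{3}$$

and the first sum is at least $L^2/16$ for $x\in\Lambda$.

Let $u(x)$ count the topplings of $x$ in $n$ successive avalanches. By the Abelian property we may equally add all $n$ grains at once. Put

$$N=\sum_{x\in\Lambda}u(x),\qquad U=\frac{\langle N\rangle}{|\Lambda|}.$$

If $\beta(x)$ is the number of bonds leaving $V$ at $x$, then $G\beta=2D$. For boundary driving, Eq. (1) therefore gives $\langle u(x)\rangle=U=n/(kL^{D-1})$ at every site. For uniform driving it gives $\langle u(x)\rangle=n\sum_zG(x,z)/(kL^D)$. In both cases

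$$\langle u(x)\rangle\ge U/(16D)\qquad(x\in\Lambda).\tag{4}$$

Fix $a>0$ and take the smallest $n$ for which $U\ge L^a$, so that $U=L^a+O(1)$. The moments and their exponents are

$$m_q=\frac1{|\Lambda|}\sum_{x\in\Lambda}\Big\langle\big|u(x)-\langle u(x)\rangle\big|^q\Big\rangle,\qquad \sigma(q)=\limsup_{L\to\infty}\frac{\ln m_q}{\ln L}.\tag{5}$$

As in [5], the quantity of interest is the asymptotic slope $\gamma(a)=\limsup_{q\to\infty}\sigma(q)/q$. Square-root fluctuations give $\gamma(a)=a/2$, while fluctuations as large as the mean give $\gamma(a)\ge a$. We define

$$\zeta=\sup\{a>0:\gamma(a)\ge a\},\tag{6}$$

with $\zeta=0$ if the set is empty. Thus $L^\zeta$ is the number of topplings per site beyond which the toppling numbers become self-averaging.

Below, $c$ and $C$ are positive constants that may change from line to line and depend only on $D,k,a,q$. We always take $L$ sufficiently large.

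## III. Moment bounds for the BTW and Manna model

**Theorem.** *Let $D\in\{2,3\}$ and $q\ge2$.*

*(a) For the BTW model with boundary driving and any $a>0$,*

$$m_q\le C\,(U\ln L)^{q/2}.\tag{7}$$

*(b) For the Manna model with any $k\ge2$, boundary or uniform driving, and $0<a<(4-D)/3$,*

$$m_q\ge c\,U^q\,L^{-D}(\ln L)^{-k}.\tag{8}$$

*Hence, under boundary driving and for $0<a<(4-D)/3$, the exponents $\sigma(q)$ of the two models differ for all $q>2D/a$. Moreover,*

$$\zeta_{\rm BTW}=0,\qquad \zeta_{\rm Manna}\ge\frac{4-D}{3}.\tag{9}$$

Part (a) follows quickly from the burning test [7]: adding $\beta$ to a recurrent state topples every site exactly once and restores the state. Let $n_e$ be the number of grains added through the boundary bond $e$. Monotonicity gives

$$\min_e n_e\le u(x)\le\max_e n_e\qquad(x\in V).$$

Each $n_e$ is binomial with mean $U$. By Bernstein's inequality and a union bound,

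$$\Pr\Big(\max_x|u(x)-U|\ge t\Big)\le4DL^{D-1}e^{-t^2/(2U+t)}.$$

Integrating the minimum of this bound and $1$ against $qt^{q-1}dt$ proves (7).

The rest of this section concerns the Manna model. An added grain causes of order $L^2$ topplings on average. We first show that merely rearranging a few nearby grains has nearly the same effect. We then show that the random topplings can perform such rearrangements themselves, which forces $N$ to fluctuate strongly unless some sites never topple.

### A. Vacancies

Call $y$ a *vacancy* of a stable state $\eta$ if $\eta(y)\le k-2$. A grain added there causes no toppling, so $\pi A_y=\pi$ implies

$$\pi(\eta+\delta_y)\ge\pi(\eta).\tag{10}$$

We need vacancies close to any given site.

**Lemma 1.** *For $A\subset V$, let $G_A$ be the submatrix of $G$ indexed by $A$. Then*

$$\pi(A\text{ contains no vacancy})\le\det(G_A/k).\tag{11}$$

*If $A$ is a cube of side $r\ge3$, the right side is at most $CL^2e^{-cr^D}$.*

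*Proof.* Keep $L$ fixed, and draw $\eta$ from $\pi$ together with all toppling outcomes. For each $b\in\{1,\dots,m\}^A$, relax $\eta+b$ using these outcomes. Denote the toppling numbers by $u^b$ and the final state by $\eta^b$. Each $\eta^b$ has law $\pi$.

Call $b$ *good* if $\eta^b=k-1$ on $A$ and $u^b|_A$ lies within distance $m^{3/4}$ of $G_Ab/k$. By Eqs. (1) and (2), the mean square of this distance is $O(m)$, uniformly in $b$. Let $p$ be the left side of (11). Chebyshev's inequality shows that the mean number of good $b$ is at least $m^{|A|}(p-o(1))$ as $m\to\infty$.

A good $b$ is determined by $u^b|_A$. Indeed, $u^b|_A$ determines all grains emitted by sites of $A$. Place on $V\setminus A$ the grains of $\eta$ and those arriving from $A$. The topplings outside $A$ form a legal stabilizing sequence for this configuration, so the Abelian property determines their numbers. All arrivals and departures at each site of $A$ are then known. The final heights on $A$ are known too, and this fixes $b$.

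The number of good $b$ is therefore at most the number of integer points within distance $m^{3/4}$ of the parallelepiped $(G_A/k)[0,m]^A$. That number is $m^{|A|}(\det(G_A/k)+o(1))$, which proves (11).

Now let $A$ be a cube, ordered lexicographically. The Schur complement $G(x,y)-G(x,v)G(v,y)/G(v,v)$ is the Green function of the walk killed also at $v$. Iterating gives $\det G_A=\prod_{v\in A}g_v$, where $1/g_v$ is the probability that a walk from $v$ leaves $V$ or hits an earlier site of $A$ before returning to $v$.

For the first site, $g_v\le DL^2$ by (3). Every other site has an earlier neighbor, so $g_v\le2D$. From an interior site of the cube, the walk hits an earlier site if its first step is in a negative direction, or if its first two steps are $+e_2,-e_1$. Hence $1/g_v\ge\frac12+\frac1{4D^2}$ at such a site. With $\theta=(1+\frac1{2D^2})^{-1}<1$ and $k\ge2$, we obtain

$$\det(G_A/k)\le DL^2\,D^{\,r^D-(r-2)^D}\,\theta^{(r-2)^D}\le CL^2e^{-cr^D}.\qquad\square$$

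Choose $r=\lceil C_1(\ln L)^{1/D}\rceil$, with $C_1$ so large that this bound is at most $L^{-D-1}$. Put $R=2kr$. Since $D\ge2$,

$$e^{CR}=L^{o(1)}.\tag{12}$$

For $x\in\Lambda'$, the cube $Q_x=x+\{-R,\dots,R\}^D$ contains $2k-1$ disjoint cubes of side $r$. If each has a vacancy, then $k$ of these vacancies have the same parity, meaning the parity of the coordinate sum. Thus

$$\pi(Q_x\text{ contains }k\text{ vacancies of equal parity})\ge1-2kL^{-D-1}.\tag{13}$$

### B. Response to a local rearrangement

Let $Y(\omega)$ be the mean number of topplings in $\Lambda$ during the relaxation of $\omega$. It is nondecreasing in $\omega$ and vanishes on stable states. Equations (1)–(3) and the invariance of $\pi$ give

$$Y(\omega)\le DL^{D+2}\qquad\text{if $\omega$ has at most $kL^D$ grains},\tag{14}$$

$$\langle Y(\eta+\delta_x)\rangle_\pi=\frac1k\sum_{z\in\Lambda}G(x,z)\ge\frac{L^2}{64k}\qquad(x\in\Lambda').\tag{15}$$

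If $w$ is *any* unstable site of $\omega$, and $\omega^w$ is the random result of toppling it once, the Abelian property gives

$$Y(\omega)=\mathbf 1\{w\in\Lambda\}+\langle Y(\omega^w)\rangle.\tag{16}$$

A *rearrangement* $\alpha$ consists of a center $x\in\Lambda'$ and a set of $k$ distinct sites $y_1,\dots,y_k\in Q_x$ of equal parity. It is *possible* in $\omega$ if every $y_i$ holds at least one grain. In that case define

$$T_\alpha\omega=\omega-\sum_i\delta_{y_i}+k\delta_x,\qquad Z_\alpha(\omega)=Y(T_\alpha\omega)-Y(\omega).$$

Otherwise put $Z_\alpha(\omega)=0$. On stable states, $0\le Z_\alpha\le DL^{D+2}$.

**Lemma 2.** $\ \sum_\alpha\langle Z_\alpha\rangle_\pi\ge cL^{D+2}$.

*Proof.* Suppose that $y_1,\dots,y_k$ are vacancies of $\eta$. Then $\hat\eta=\eta+\sum_i\delta_{y_i}$ is stable, and $\pi(\hat\eta)\ge\pi(\eta)$ by (10). Moreover,

$$Z_\alpha(\hat\eta)=Y(\eta+k\delta_x)\ge Y(\eta+\delta_x).$$

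For fixed $\alpha$ the map $\eta\mapsto\hat\eta$ is injective, so

$$\langle Z_\alpha\rangle_\pi\ge\big\langle Y(\eta+\delta_x)\,\mathbf 1\{y_1,\dots,y_k\text{ are vacancies}\}\big\rangle_\pi .$$

By (13)–(15), the sum over all $\alpha$ with center $x$ is at least $L^2/(64k)-2kDL$. Summing over $x\in\Lambda'$ completes the proof. $\square$

### C. Rearrangements produced by the topplings

We fix the toppling order as follows. The $k$ grains of each toppling are numbered. If the site that receives the first grain is unstable after the toppling, it topples next. Otherwise, and at the start, we take the first unstable site in lexicographic order.

**Lemma 3.** *There is an integer $K\le CR$ with the following property. Let the current configuration be $\rho+k\delta_w$, where $w$ topples next. Let $x\in\Lambda'$, and suppose that*

$$\rho'=\rho+\sum_{i=1}^k\delta_{z_i}-\sum_{i=1}^k\delta_{y_i}\ge0 .$$

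*Assume that all $z_i$ and $y_i$ have the same parity, and that these sites and $w$ lie within sup-distance $R+2$ of $x$. Then $\rho'+k\delta_x$ can be reached in at most $K$ topplings in the prescribed order.*

*Proof.* Regard the $k$ grains at $w$ as a packet and $\rho$ as the background. Two moves are available.

(i) All $k$ grains go to the same neighbor $v$, which then topples next. The packet has moved one step and the background is unchanged.

(ii) Suppose that $\rho(w)\ge1$. Move the packet to a neighbor $v$. Let $v$ send its first $k-1$ grains back to $w$ and its last grain to another neighbor $w'$. Then $w$ holds at least $k$ grains and topples next. The configuration is $(\rho-\delta_w+\delta_{w'})+k\delta_w$, so one background grain has moved two steps.

After common entries of the lists $(z_i)$ and $(y_i)$ are cancelled, $\rho'$ arises from $\rho$ by moving at most $k$ of its grains. Each must travel along a path of even length at most $CR$. Bring the packet to such a grain by (i), advance the grain by (ii), and repeat until the grain has arrived. Do this for each grain, and finally bring the packet to $x$. $\square$

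### D. The fluctuation inequality

Let $N_0$ be the number of sites of $\Lambda$ with $u(x)=0$.

**Proposition.** *Draw a state from $\pi$ and add any fixed number of grains, at positions independent of that state. Then*

$$\frac{cL^{D+2}}{(\ln L)^k}\le e^{CR}\Big(\langle N\rangle+\sqrt{\langle N\rangle\operatorname{Var}N}\Big)+L^{D+2}\langle N_0\rangle.\tag{17}$$

*Proof.* Add all grains at once to obtain $\omega_0$, and relax in the prescribed order. Let $\omega_j$ be the configuration after $j$ topplings, $w_j$ the next site to topple, and $\mathcal F_j$ the history up to that time. Once the configuration is stable it is kept fixed, and all events involving $w_j$ are taken to be false. The final state $\omega_\infty$ has law $\pi$.

*Step 1: a martingale controls the change of $Y$.* By (16),

$$M_j=\#\{i<j:w_i\in\Lambda\}+Y(\omega_j)$$

is the martingale $\langle N|\mathcal F_j\rangle$. Put

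$$v_j=\big\langle(M_{j+K}-M_j)^2\,\big|\,\mathcal F_j\big\rangle,\qquad B_j=K+(2D)^{kK/2}\sqrt{v_j}.$$

Suppose that $\omega'$ can be reached from time $j$ in $\ell\le K$ topplings. The corresponding sequence of outcomes has conditional probability at least $(2D)^{-kK}$. On that sequence, $M_{j+\ell}-M_j$ differs from $Y(\omega')-Y(\omega_j)$ by at most $K$. The conditional second moment of $M_{j+\ell}-M_j$ is at most $v_j$. Hence

$$|Y(\omega')-Y(\omega_j)|\le B_j.\tag{18}$$

Orthogonality of martingale increments gives $\sum_j\langle v_j\rangle\le K\operatorname{Var}N$. Also $\sum_j\Pr(w_j\in\Lambda)=\langle N\rangle$. By the Cauchy-Schwarz inequality,

$$\sum_j\big\langle B_j\mathbf 1\{w_j\in\Lambda\}\big\rangle\le K\langle N\rangle+(2D)^{kK/2}\sqrt{K\langle N\rangle\operatorname{Var}N}.\tag{19}$$

*Step 2: the drift of $Z_\alpha$ is local.* Fix $\alpha$, write $Z_j=Z_\alpha(\omega_j)$, and write $\omega_j=\rho+k\delta_{w_j}$. We first note that

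$$|Z_j|\le B_j\qquad\text{if }w_j\in\{y_1,\dots,y_k\}.\tag{20}$$

This is trivial if $\alpha$ is not possible in $\omega_j$. Otherwise Lemma 3, with all $z_i=w_j$, shows that $T_\alpha\omega_j$ can be reached, and (18) applies.

For the drift $\langle Z_{j+1}-Z_j|\mathcal F_j\rangle$ before stabilization there are three cases.

1. The rearrangement is possible in $\omega_j$, and $w_j$ is one of the $y_i$ and holds exactly $k$ grains. The toppling empties this site, so $Z_{j+1}=0$. By (20), the drift is at most $B_j$ in absolute value.

2. The rearrangement is possible in $\omega_j$, and case 1 does not apply. Then it remains possible after the toppling. The site $w_j$ is also unstable in $T_\alpha\omega_j$, and the toppling commutes with $T_\alpha$. Applying (16) to both configurations shows that the drift is zero.

3. The rearrangement is not possible in $\omega_j$, so $Z_j=0$. It can become possible only if $w_j$ is a neighbor of some $y_i$. The recipients $z_1,\dots,z_k$ of the toppling then have the parity of the $y_i$, and
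$$T_\alpha\omega_{j+1}=\rho+\sum_i\delta_{z_i}-\sum_i\delta_{y_i}+k\delta_x .$$
By Lemma 3, this configuration can be reached from time $j$ within $K$ topplings. So can $\omega_{j+1}$. Using (18) twice gives $|Z_{j+1}|\le2B_j$.

*Step 3: summation.* Let $\tau$ be the first $j$ with $w_j=y_1$, so that $\tau=\infty$ exactly when $u(y_1)=0$. On $\{\tau<\infty\}$,

$$Z_\alpha(\omega_\infty)=Z_\tau+\sum_{j\ge\tau}(Z_{j+1}-Z_j).$$

We may average term by term, because $Z_j$ is bounded and the relaxation time has finite mean. The event $\{\tau\le j\}$ belongs to $\mathcal F_j$, so each increment can be replaced by its drift. We bound $Z_\tau$ by (20), and use (14) on $\{\tau=\infty\}$. This gives

$$\langle Z_\alpha\rangle_\pi\le2\sum_j\big\langle B_j\mathbf 1\{w_j\in S_\alpha\}\big\rangle+DL^{D+2}\Pr\big(u(y_1)=0\big),$$

where $S_\alpha\subset\Lambda$ consists of the $y_i$ and their neighbors.

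A given site lies in $S_\alpha$ for at most $(2D+1)(2R+1)^{Dk}\le C(\ln L)^k$ rearrangements. We sum over $\alpha$ and use Lemma 2, Eq. (19) and $K\le CR$. The result is (17). $\square$

*Proof of part (b) of the theorem.* Here $\langle N\rangle$ is of order $L^{D+a}$ with $a<2$. By (12), the term $e^{CR}\langle N\rangle$ in (17) is negligible. Hence at least one of the following holds:

$$\langle N_0\rangle\ge c(\ln L)^{-k}\qquad\text{or}\qquad\frac{\operatorname{Var}N}{\langle N\rangle^2}\ge L^{4-D-3a-o(1)}.\tag{21}$$

By (4), a site of $\Lambda$ that has not toppled deviates from its mean by at least $cU$. In the first case we therefore have $m_q\ge cU^q\langle N_0\rangle/|\Lambda|$, which gives (8).

In the second case $\operatorname{Var}N\ge\langle N\rangle^2$, because $3a<4-D$. Jensen's inequality then gives

$$m_q^{2/q}\ge m_2\ge\frac{\operatorname{Var}N}{|\Lambda|^2}\ge U^2,$$

and (8) follows again.

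Equations (7) and (8) give $\sigma(q)\le aq/2$ and $\sigma(q)\ge aq-D$, respectively. The remaining assertions of the theorem follow. $\square$

Randomness of the toppling rule alone does not produce (8). For $k=1$ the grains are independent random walks, and $u(x)$ is a sum of independent visit counts $\ell$ with $\langle\ell^q\rangle\le C(\ln L)^{q-1}\langle\ell\rangle$. Rosenthal's inequality then yields the BTW bound (7).

### E. Roughness of the stationary state

The result also constrains the stationary law itself, independently of the driving. The interface associated with a stable state $\eta$ is $h=G(\eta-\langle\eta\rangle_\pi)$.

**Corollary.** *For the Manna model, $0<a<(4-D)/3$ and $q>2D/a$,*

$$\max_{x\in V}\langle|h(x)|^q\rangle_\pi\ge L^{aq-D-o(1)}.$$

*Proof.* Add exactly $\lceil L^a\rceil$ grains through every boundary bond. Then $\langle u(x)\rangle=U$ at every site, $U$ is of order $L^a$, and the proof of (8) applies unchanged. With $\|X\|_q=\langle|X|^q\rangle^{1/q}$, it gives

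$$W:=\max_{x\in V}\|u(x)-U\|_q\ge L^{a-D/q-o(1)}.$$

Equation (1) reads $k(u-U)=h-h'+G\varepsilon$, where $h$ and $h'$ belong to the initial and final states.

A toppling at $w$ changes the martingale $(G\varepsilon)(x)$ by at most $2kg(w)$. Here $g(w)$ is the maximum of $|G(x,z)-G(x,w)|$ over the neighbors $z$ of $w$, with $G=0$ outside $V$. Summation by parts gives $\sum_wg(w)^2\le4D\,G(x,x)\le C\ln L$. The Burkholder and Minkowski inequalities therefore give

$$kW\le2\max_x\|h(x)\|_q+C\sqrt{(U+W)\ln L}.$$

The last term is $o(W)$, because $a-D/q>a/2$. $\square$

This proves the predicted roughness bound $(4-D)/3$ of [14] for the Manna model, in the sense of large-$q$ moment slopes.

The usual scaling picture identifies the size exponent $\gamma_{sr}$ of [5] with $D$ plus the roughness exponent [12]. We have not proved this identification. If it is assumed, our bound becomes $\gamma_{sr}\ge8/3$ for $D=2$ and $\gamma_{sr}\ge10/3$ for $D=3$. The measured values are $2.764$ and $3.302\pm0.06$ in [5], and about $2.75$ and $3.37$ in [11].

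## IV. Summary

We have proved that the boundary-driven BTW and Abelian Manna models have different moment exponents in two and three dimensions. In this sense they belong to different universality classes. The exponent $\zeta$ vanishes for the BTW model. For the Manna model it is at least $2/3$ in two dimensions and at least $1/3$ in three, for every critical height $E_c\ge2$.

The separation concerns high moments of the toppling numbers accumulated over many avalanches. It does not determine the single-avalanche exponents measured in [5]. Under uniform driving only the Manna bound is proved, and the non-Abelian Manna rule is not covered.
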